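\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{Amplitude equations for SPDEs with multiplicative noise:\\
the exact error and the time of validity}
\author{Claude}
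\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic partial differential equations (SPDEs) with a cubic
nonlinearity and general multiplicative noise, at distance $\eps^2$ from a change of
stability. Fu and Bl\"omker showed that the amplitude equation approximates such an
SPDE with error $\eps^{2-\kappa}$ on times of order $\eps^{-2}$.

Under weaker assumptions, we show that the maximal error on this time-scale is, to
leading order, an explicit random multiple of $\eps^2\sqrt{\log(1/\eps)}$. If the
critical eigenvalue is simple and the initial amplitude is of order one, the root
mean square error is $O(\eps^2)$ at every time up to $\exp(c\eps^{-2})$. This bound is
uniform in the bifurcation parameter and includes the stochastic bifurcation point.

Examples show that this time is optimal up to the value of $c$, and that for a double
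eigenvalue the approximation can already fail at time $2\eps^{-2}\log(1/\eps)$.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{spde}
du=[\cA u+\eps^2\cL u+\cF(u)]\,dt+\eps G(u)\,dW(t).
\end{equation}
Here $\cA\le0$ is self-adjoint with a kernel of finite dimension $n$, the operator
$\cL$ is linear, $\cF$ is cubic, $G(0)=0$, and $W$ is a cylindrical Wiener process.
Solutions of size $\eps$ are given to leading order by $\eps b(\eps^2t)$, where $b$
solves a stochastic differential equation on the kernel of $\cA$, the amplitude
equation. We want to know how large the error of this approximation is, and for how
long it remains small.

For additive noise the rigorous theory goes back to \cite{BMS}. Higher order
corrections were derived in \cite{BM}, and invariant measures were approximated in
\cite{BH}. Scalar linear multiplicative noise is treated in \cite{B}. For general
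multiplicative noise, Fu and Bl\"omker \cite{FB} proved that the error on
$[0,T_0\eps^{-2}]$ is at most $\eps^{2-19\kappa}$ with probability $1-O(\eps^p)$, for
fixed $T_0$ and small $\kappa>0$. Qu and Gao \cite{QG} added a second amplitude
equation. Their corrected approximation has an error of order about $\eps^{5/2}$ if
$n=1$, and about $\eps^3$ if certain fast fluctuations vanish, again on times of order
$\eps^{-2}$. For longer times, Meng, Namachchivaya and Perkowski \cite{MNP} expanded the
top Lyapunov exponent of the linearized equation near a Hopf bifurcation. Averaging
theorems that are uniform in time were proved for SDEs in \cite{CDGOS,XZ}, under
stability or mixing hypotheses on the slow dynamics.

We keep the approximation of \cite{FB} and prove three results about it. First, for
every $n$, the maximal error on $[0,T_0\eps^{-2}]$ has the order
$\eps^2\sqrt{\log(1/\eps)}$, and we identify the constant (Theorem~\ref{thm1}). The
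commutation and monotonicity assumptions of \cite{FB,QG} are not needed. Second, for
$n=1$, the \emph{same} solution $b$, driven by the same noise and never restarted,
approximates $u$ with root mean square error $O(\eps^2)$ up to time $\exp(c\eps^{-2})$
(Theorem~\ref{thm2}). This is our main result. It needs no stability or non-degeneracy
of the noise. In particular it holds at the stochastic bifurcation point, where
$\log|b|$ is null recurrent and there is no exponential contraction. Third, the time,
the dimension of the kernel and the order of the moment in this result cannot be
increased (Theorem~\ref{thm3}).

Several of our tools are known. Exponentially long confinement by a union bound over
short time steps is familiar from \cite{BG}. The logarithmic growth of stochastic
convolutions was studied in \cite{HH,CW}. We remove fast terms by perturbed test
functions \cite{PSV}, as is done for \eqref{spde} in \cite{QG}, and we use logarithmic
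and projective coordinates as in \cite{MNP}. The new ingredient is a test function for
the pair of true and approximate amplitudes. It solves the backward equation of the
two-point motion with \emph{half} the cubic coefficient. The other half absorbs all
errors of order $\eps$, and those of order $\eps^2$ turn out to be integrable in time.

Section~2 lists the assumptions and Section~3 states the results. Section~4 proves the
two approximation theorems. Section~5 treats the Allen--Cahn equation and the
counterexamples.

\section{Setting and assumptions}

Let $\cH$ be a separable real Hilbert space, possibly of finite dimension.

\begin{assumption}[Linear operator $\cA$]
The operator $\cA$ is self-adjoint, its kernel $\cN$ has dimension $1\le n<\infty$, and
$\cA\le-\rho<0$ on $\cN^\perp$.
\end{assumption}

Let $P_c$ be the orthogonal projection onto $\cN$ and $P_s=1-P_c$. We write
$\cF_c=P_c\cF$, and likewise for other maps. The space $\cH^\alpha$ has the norm
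$\|u\|_\alpha=\|(1-\cA)^{\alpha/2}u\|$. On $\cN$ these norms coincide and are denoted by
$|\cdot|$. For $\beta\ge0$ the spectral theorem gives
\begin{equation}\label{semi}
\|e^{t\cA}P_su\|_\alpha\le e^{-\rho t}\|u\|_\alpha,\qquad
\|e^{t\cA}P_su\|_\alpha\le Ct^{-\beta/2}e^{-\rho t/2}\|u\|_{\alpha-\beta}.
\end{equation}

\begin{assumption}[Operator $\cL$]
For some $\alpha\in\mathbb R$ and $\beta\in[0,2)$, the linear map
$\cL:\cH^\alpha\to\cH^{\alpha-\beta}$ is bounded.
\end{assumption}

\begin{assumption}[Nonlinearity $\cF$]
We have $\cF(u)=\cF(u,u,u)$ for a bounded symmetric trilinear map
$(\cH^\alpha)^3\to\cH^{\alpha-\beta}$, and
\[
c_0:=\min\{-\langle\cF_c(b),b\rangle:\ b\in\cN,\ |b|=1\}>0 .
\]
\end{assumption}

\begin{assumption}[Wiener process]
$W$ is a cylindrical Wiener process on a separable Hilbert space $U$, with respect to a
filtration satisfying the usual conditions.
\end{assumption}

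The norm of $U$ is also written $|\cdot|$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt
norm of $\mathscr L_2(U,\cH^\alpha)$.

\begin{assumption}[Operator $G$]
The map $G:\cH^\alpha\to\mathscr L_2(U,\cH^\alpha)$ is Lipschitz on a ball
$\{\|u\|_\alpha\le r\}$. On this ball $\|G(u)-Bu\|_\HS\le l\|u\|_\alpha^2$ for a bounded
linear map $B=G'(0)$.
\end{assumption}

\begin{remark}
In \cite{FB} it is also assumed that $\cL$ commutes with $P_c$ and that
\begin{equation}\label{mono}
\langle\cF_c(b,b,w),w\rangle\le0\qquad\text{for all }b,w\in\cN.
\end{equation}
Our condition $c_0>0$ is the case $v=w=0$ of their last condition on $\cF$, see
\cite[Assumption~3]{QG}. In \cite{FB} the exponent in \eqref{semi} is written $\beta/m$,
with $\beta<m$. For the norms above it is $\beta/2$. In both cases the condition says
that the singularity is integrable.
\end{remark}

For deterministic $u(0)$ with $\|u(0)\|_\alpha<r$, equation \eqref{spde} has a unique mild
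solution, continuous in $\cH^\alpha$, up to the first time $t_{\rm ex}\in(0,\infty]$ at which
$\|u\|_\alpha=r$; see \cite{DZ}. Unless stated otherwise, constants $c,C>0$ depend only on
$\rho,\beta,r,l,c_0$, on upper bounds for the norms of $\cL,\cF,B$, and on the order of the
moment under consideration. We write $\|\cdot\|_{L^p}$ for norms in $L^p(\Omega)$, also for
vector-valued random variables.

\section{Formal Derivation and the Main Results}

Put $T=\eps^2t$ and $u(t)=\eps v(T)$, and split $v=a+\psi$ with $a=P_cv$ and $\psi=P_sv$. With
$\tilde W(T)=\eps W(\eps^{-2}T)$ and $G_\eps(v)=\eps^{-1}G(\eps v)$ we obtain
\begin{equation}\label{slow}
dv=[\eps^{-2}\cA v+\cL v+\cF(v)]\,dT+G_\eps(v)\,d\tilde W .
\end{equation}
The part $\psi$ is strongly damped and $G_\eps(v)\approx Bv$. This leads to the
\emph{amplitude equation}
\begin{equation}\label{amp}
db=[\cL_cb+\cF_c(b)]\,dT+B_cb\,d\tilde W,\qquad b(0)=a(0).
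\end{equation}
Let $Q(T)=e^{T\cA/\eps^2}\psi(0)$. Formally, $(\psi-Q)/\eps$ is a fast Ornstein--Uhlenbeck
process whose stationary covariance on $\cH^\alpha$ is
\[
\Sigma(b)=\int_0^\infty\big(e^{t\cA}P_sBb\big)\big(e^{t\cA}P_sBb\big)^*\,dt .
\]
We measure the error by
\[
\cE(t)=1\wedge\big\|u(t)-\eps b(\eps^2t)-\eps Q(\eps^2t)\big\|_\alpha\quad\text{for }t<t_{\rm ex},
\qquad \cE(t)=1\quad\text{for }t\ge t_{\rm ex}.
\]
Throughout, $R$ is a number with $R\ge1+\|v(0)\|_\alpha$.

\begin{theorem}[The exact error]\label{thm1}
Let Assumptions 1--5 hold.
\begin{enumerate}
\item[(a)] There are $\delta_0\in(0,\frac12)$ and $\vartheta\ge0$, with $\vartheta=0$ if
\eqref{mono} holds, such that for all $p\ge2$, $T_0>0$ and $\eps R\le\delta_0$,
\[
\Big\|\sup_{t\le T_0\eps^{-2}}\cE(t)\Big\|_{L^p}
\le Ce^{CT_0}R^\vartheta\Big(R\eps^2\sqrt{\log(1/\eps)}+R^3\eps^3\Big).
\]
\item[(b)] If $v(0)$ and $T_0$ are fixed, so that the law of $b$ does not depend on $\eps$,
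then
\[
\frac{\sup_{t\le T_0\eps^{-2}}\cE(t)}{\eps^2\sqrt{\log(1/\eps)}}
-2\sup_{T\le T_0}\|\Sigma(b(T))\|_\op^{1/2}\longrightarrow0
\quad\text{in probability as }\eps\to0 .
\]
\end{enumerate}
\end{theorem}

The proof in \cite{FB} works with $\|v(0)\|_\alpha\le\eps^{-\kappa/3}$ and \eqref{mono}. For such
data, part (a) and Chebyshev's inequality give their estimate. For bounded $R$, part (a) also
gives an $L^p$-error $O(\eps^{2-\kappa})$ with $T_0=c\kappa\log(1/\eps)$. By part (b), the
logarithm is present as soon as $P_sBa(0)\ne0$.

Now let $n=1$. Fix a unit vector $e\in\cN$ and identify $\cN$ with $\mathbb R$. Then
\eqref{amp} reads
\begin{equation}\label{landau}
db=(\nu b-c_0b^3)\,dT+b\,\langle\sigma,d\tilde W\rangle
\end{equation}
for some $\nu\in\mathbb R$ and $\sigma\in U$. The Lyapunov exponent of the trivial solution is
\[
\mu=\nu-\tfrac12|\sigma|^2,
\]
and the stochastic bifurcation takes place at $\mu=0$.

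\begin{theorem}[Exponentially long times]\label{thm2}
Let Assumptions 1--5 hold with $n=1$, and let $|a(0)|\ge1/R$. The following holds for
$\eps\le\eps_0$, where $\eps_0,c,C>0$ may also depend on $R$.
\begin{enumerate}
\item[(a)] With no condition on $\mu$ or $\sigma$,
\[
\sup_{0\le t\le\exp(c\eps^{-2})}\E\,\cE(t)^2\le C\eps^4 .
\]
\item[(b)] If $\mu\ne0$, then for all $k,p,\kappa>0$ there is $C'$, depending also on
$\mu,k,p,\kappa$, such that
\[
\PP\Big(\sup_{t\le\eps^{-k}}\cE(t)>\eps^{2-\kappa}\Big)\le C'\eps^p .
\]
\end{enumerate}
\end{theorem}

The constants in (a) depend on $\cL$ only through a bound on its norm. So $\mu$ may depend on
$\eps$ and approach $0$ at any rate.

\begin{theorem}[Optimality]\label{thm3}
Each of the following occurs, as $\eps\to0$, for some equation satisfying Assumptions 1--5 and
\eqref{mono}, with $\frac12\le|a(0)|\le\|v(0)\|_\alpha\le1$.
\begin{enumerate}
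\item[(a)] $n=2$, and $\PP\big(\cE(2\eps^{-2}\log(1/\eps))\ge\eps/2\big)\to1$.
\item[(b)] $n=1$, $\mu>0$, and with probability tending to $1$ the solution blows up before time
$\exp(C\eps^{-2})$.
\item[(c)] $n=1$, $\mu=0$, and $\PP\big(\cE(\eps^{-8})\ge\eps/2\big)\ge c\eps^2$.
\end{enumerate}
\end{theorem}

Thus the time of validity in this class of equations is of order $\eps^{-2}\log(1/\eps)$ for
general kernels, and exponential in $\eps^{-2}$ for simple ones. In (c) we have
$\E\,\cE(\eps^{-8})^p\ge c\eps^{p+2}$. So the rate in Theorem~\ref{thm2}(a) is attained, the
analogous bound $\E\,\cE^p\le C\eps^{2p}$ fails for every $p>2$, and Theorem~\ref{thm2}(b) fails
for $\mu=0$.

\begin{remark}[Other approximations]
These results concern the pathwise error of \eqref{amp} itself. They do not cover the corrected
approximation of \cite{QG}. Theorem~\ref{thm3}(a) also leaves room for a long-time approximation
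in law when $n\ge2$ and \eqref{amp} is ergodic, which we do not study.
\end{remark}

\section{Estimates and Proofs}

From now on we write $W$ for $\tilde W$. We use the maximal inequality of \cite{HS}, see also
\cite[Theorem~4.1 and Corollary~4.2]{NV}. If $S$ is a $C_0$-semigroup of contractions on a
Hilbert space, $\Phi$ is progressively measurable and $p\ge2$, then, with a universal constant,
\begin{equation}\label{max}
\bigg\|\sup_{T\le T_0}\Big\|\int_0^TS(T-s)\Phi(s)\,dW_s\Big\|\bigg\|_{L^p}
\le C\sqrt p\,\bigg\|\Big(\int_0^{T_0}\|\Phi\|_\HS^2\,ds\Big)^{1/2}\bigg\|_{L^p}.
\end{equation}
If $\int_0^{T_0}\|\Phi\|^2_\HS\,ds\le L^2$ almost surely, it follows that
\begin{equation}\label{tail}
\PP\bigg(\sup_{T\le T_0}\Big\|\int_0^TS(T-s)\Phi(s)\,dW_s\Big\|\ge\lambda\bigg)\le Ce^{-c\lambda^2/L^2}.
\end{equation}

\subsection{Kernels of arbitrary dimension}

By Young's inequality,
$\langle\cF_c(a+\psi),a\rangle\le-\frac34c_0|a|^4+C\|\psi\|_\alpha^4$. So we can fix $\eta\in(0,1]$
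such that, for all $N\ge0$,
\begin{equation}\label{coer}
\langle\cF_c(a+\psi),a\rangle\le-\tfrac12c_0|a|^4+CN^4
\quad\text{whenever }\|\psi\|_\alpha\le\eta|a|+N .
\end{equation}
Set $\gamma=\rho/2$, $T_k=k\eps^2$ (a notation used only in the next definition and lemma), and
\[
N(T)=2e^\gamma\|\psi(0)\|_\alpha e^{-\gamma T/\eps^2},\qquad
\Lambda=1+|a|^2+N^2,\qquad \Lambda_b=1+|b|^2 .
\]

\begin{definition}
For $\eta_1,\delta\in(0,1)$, let $\tau^*$ be the first time $T$ at which $T=\eps^2t_{\rm ex}$, or
$\Lambda(T)\ge\delta^2\eps^{-2}$, or
\begin{equation}\label{step}
\big\|v(T)-e^{(T-T_k)\cA/\eps^2}v(T_k)\big\|_\alpha\ge\eta_1\|v(T_k)\|_\alpha>0,
\quad\text{where }T\in(T_k,T_{k+1}].
\end{equation}
\end{definition}

Condition \eqref{step} is relative to the size of $v$. This matters because on long time
intervals $v$ comes extremely close to $0$.

\begin{lemma}\label{lem:stop}
Choose $\eta_1$, $\delta$, $\delta_0$ sufficiently small, in this order, and let $\eps R\le\delta_0$.
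Then $\|u\|_\alpha<r$ up to the slow time $\tau^*$, and on $[0,\tau^*]$ we have
$\|v\|_\alpha^2\le C\Lambda$ and
\begin{equation}\label{lyap}
d\Lambda\le(C\Lambda-c_1\Lambda^2)\,dT+\Lambda\langle g,dW\rangle,\qquad |g|\le C,\quad c_1=c_0/3 .
\end{equation}
Moreover, for some $c_*>0$ and all $T\ge0$,
\begin{equation}\label{exit}
\PP(\tau^*\le T)\le C(1+T)e^{-2c_*/\eps^2}.
\end{equation}
If in addition $|a(0)|\ge1/R$ and $\eta_1(2+R^2)\le1-e^{-\gamma}$, then $a\ne0$ and
$\|v\|_\alpha\le CR^2|a|$ on $[0,\tau^*]$.
\end{lemma}

\begin{proof}
Write $v_k=v(T_k)$, and similarly $a_k$, $\psi_k$. Put
$d_k=\frac\eta2|a_k|+\|\psi_0\|_\alpha e^{-\gamma k}$ and $\eta_2=3\eta_1/\eta$, and choose $\eta_1$ so
that $2\eta_2\le e^{-\gamma}-e^{-\rho}$. In particular $\eta_2\le\frac18$.

We claim that $\|\psi_k\|_\alpha\le d_k$ whenever $T_k\le\tau^*$. This is clear for $k=0$. If it
holds for $k$, then $\|v_k\|_\alpha\le3d_k/\eta$. So for $T\in[T_k,T_{k+1}\wedge\tau^*]$,
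\[
|a(T)-a_k|\le\eta_2d_k,\qquad \|\psi(T)\|_\alpha\le\big(e^{-\rho(T-T_k)/\eps^2}+\eta_2\big)d_k .
\]
If $T_{k+1}\le\tau^*$, this gives
$d_{k+1}\ge(e^{-\gamma}-\eta_2)d_k\ge(e^{-\rho}+\eta_2)d_k\ge\|\psi_{k+1}\|_\alpha$, and the claim
follows. Between grid points the same bounds give
\[
\|\psi(T)\|_\alpha\le\frac{1+\eta_2}{1-\eta_2}\Big(\frac\eta2|a(T)|+\|\psi_0\|_\alpha e^{-\gamma k}\Big)
\le\eta|a(T)|+N(T).
\]
Hence $\|v\|_\alpha^2\le C\Lambda$, and $\|u\|_\alpha\le C\delta<r$ for small $\delta$. By It\^o's formula and
\eqref{coer}, the drift of $\Lambda$ is at most
\[
C\Lambda-c_0|a|^4+CN^4-2\gamma\eps^{-2}N^2 .
\]
Since $\eps^{-2}\ge\delta^{-2}N^2$, this yields \eqref{lyap} for small $\delta$.

By \eqref{lyap}, the drift of $e^{c_2\Lambda}$ is bounded above by a constant if $c_2>0$ is small.
For small $\delta_0$ we have $\Lambda(0)\le CR^2\le\frac12\delta^2\eps^{-2}$. Therefore
\[
\PP\big(\tau^*\le T,\ \Lambda(\tau^*)\ge\delta^2\eps^{-2}\big)\le C(1+T)e^{-c_2\delta^2/(2\eps^2)} .
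\]
Next consider the mild formulation started at $T_k$. On $[T_k,T_{k+1}\wedge\tau^*]$ we have
$\|v\|_\alpha\le2\|v_k\|_\alpha$. By \eqref{semi} the deterministic convolution is at most
$C\delta^2\|v_k\|_\alpha\le\frac12\eta_1\|v_k\|_\alpha$. The stochastic convolution, divided by
$\|v_k\|_\alpha$, has a bounded integrand on an interval of length $\eps^2$. By \eqref{tail}, the
probability that $\tau^*$ occurs in this step through \eqref{step} is at most
$Ce^{-c\eta_1^2/\eps^2}$. Summing over $k\le T\eps^{-2}$ proves \eqref{exit}.

For the last assertion, note that $\|\psi_0\|_\alpha\le R^2|a_0|$. Suppose that
$|a_k|\ge e^{-\gamma k}|a_0|$. Then $\|v_k\|_\alpha\le|a_k|+d_k\le(2+R^2)|a_k|$. Hence
$|a|\ge e^{-\gamma}|a_k|$ and $\|v\|_\alpha\le2(2+R^2)|a_k|$ on $[T_k,T_{k+1}\wedge\tau^*]$, and we
conclude by induction.
\end{proof}

We fix such parameters, and put $\Lambda^*=\Lambda\one_{[0,\tau^*]}$ and $\fm(T)=1+(T+R^{-2})^{-1}$.

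\begin{lemma}\label{lem:mom}
For $p\ge2$ and $T\ge0$,
\[
\Big\|\sup_{[T,T+1]}\Lambda^*\Big\|_{L^p}\le C\fm(T),\qquad
\Big\|\exp\Big(c_1\int_0^{T}\Lambda^*ds\Big)\Big\|_{L^p}\le Ce^{CT}R^2 .
\]
The solution $b$ is global, and the same bounds hold for $\Lambda_b$.
\end{lemma}

\begin{proof}
Let $Z_T=CT+\int_0^{T\wedge\tau^*}\langle g,dW\rangle$. By \eqref{lyap}, on $[0,\tau^*]$ the process
$Z-\log\Lambda$ is absolutely continuous with derivative at least $c_1\Lambda$. Hence
$(e^Z/\Lambda)'\ge c_1e^Z$, and
\[
\Lambda(T)e^{c_1\int_0^T\Lambda\, ds}\le\Lambda(0)e^{Z_T},\qquad
\frac1{\Lambda(T)}\ge\frac{e^{-Z_T}}{\Lambda(0)}+c_1\int_0^Te^{Z_s-Z_T}ds .
\]
As $g$ is bounded and $\Lambda\ge1$, the first inequality gives the exponential moment. The second
gives $\sup_{[T,T+1]}\Lambda^*\le C\fm(T)e^{\Delta}$, where $\Delta$ is the oscillation of $Z$ on
$[(T-1)_+,T+1]$. By \eqref{tail}, $\Delta$ has Gaussian tails uniformly in $T$. Finally,
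$\Lambda_b$ satisfies \eqref{lyap} up to its explosion time, which is therefore infinite.
\end{proof}

For progressively measurable $\Phi$ let $K_\Phi(T)=\int_0^Te^{(T-s)\cA/\eps^2}P_s\Phi(s)\,dW_s$. The
next lemma is of a known type, compare \cite{HH,CW}. We include a short proof.

\begin{lemma}\label{lem:conv}
For $p\ge2$ and $\Phi^*=\sup_{[0,T_0]}\|\Phi\|_\HS$,
\begin{align}
\|K_\Phi(T)\|_{L^p}^2&\le Cp\int_0^Te^{-2\rho(T-s)/\eps^2}\|\Phi(s)\|_{L^p}^2\,ds,\label{K1}\\
\Big\|\sup_{[0,T_0]}\|K_\Phi\|_\alpha\Big\|_{L^p}&\le C\eps\sqrt{\log(2+T_0\eps^{-2})}\;\|\Phi^*\|_{L^{4p}},\label{K2}
\end{align}
where the constant in \eqref{K1} is universal. If $\Phi=Bw$ for a fixed $w\in\cN$, and $T_0>0$ is
fixed, then
\begin{equation}\label{K3}
\frac{\sup_{[0,T_0]}\|K_\Phi\|_\alpha}{\eps\sqrt{\log(1/\eps)}}\longrightarrow2\|\Sigma(w)\|_\op^{1/2}
\quad\text{in probability.}
\end{equation}
\end{lemma}

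\begin{proof}
The bound \eqref{K1} follows from \eqref{max} with $S=1$ and Minkowski's inequality.

Suppose that $\|\Phi\|_\HS\le1$. By \eqref{K1} and \eqref{max}, the supremum of $\|K_\Phi\|_\alpha$ over
any interval of length $\eps^2$ has $L^{p'}$-norm at most $C\eps\sqrt{p'}$, with $C$ independent of
$p'\ge2$. Summing $p'$-th moments over these intervals, with $p'=2p+\log(2+T_0\eps^{-2})$, bounds the
$L^{2p}$-norm of the full supremum by $C\eps\sqrt{\log(2+T_0\eps^{-2})}$. For general $\Phi$, on the
event $\{2^{j-1}<\Phi^*\le2^j\}$ we may replace $\Phi$ by $\Phi\one_{\{\|\Phi\|_\HS\le2^j\}}$. Then
\eqref{K2} follows from the Cauchy--Schwarz inequality and
\[
\sum_{j\in\mathbb Z}2^j\,\PP(\Phi^*>2^{j-1})^{1/(2p)}
\le\sum_{j\in\mathbb Z}2^j\min\big\{1,4^{1-j}\|\Phi^*\|_{L^{4p}}^2\big\}\le C\|\Phi^*\|_{L^{4p}} .
\]

For \eqref{K3}, let $Y(t)=\eps^{-1}K_\Phi(\eps^2t)$ and $L=T_0\eps^{-2}$, so that
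$\sqrt{2\log L}\sim2\sqrt{\log(1/\eps)}$. The law of the Gaussian process $Y$ does not depend on
$\eps$, and the covariance $\Sigma_t$ of $Y(t)$ increases to $\Sigma=\Sigma(w)$ in trace norm. We may
assume $\Sigma\ne0$. Gaussian concentration gives
\[
\PP\big(\|Y(t)\|_\alpha>(\operatorname{tr}\Sigma)^{1/2}+\lambda\big)\le e^{-\lambda^2/(2\|\Sigma\|_\op)}.
\]
Use this on a grid of mesh $\Delta$, and \eqref{tail} between grid points. With probability tending
to $1$,
\[
\sup_{[0,L]}\|Y\|_\alpha\le\big(\|\Sigma\|_\op^{1/2}+C\sqrt\Delta\,\|\Phi\|_\HS\big)\sqrt{2\log L}.
\]
Letting $\Delta\to0$ gives the upper bound. Conversely, the vectors
$Y(k\Delta)-e^{\Delta\cA}Y((k-1)\Delta)$, $1\le k\le L/\Delta$, are independent with covariance
$\Sigma_\Delta$, and their norms are at most $(1+e^{-\rho\Delta})\sup_{[0,L]}\|Y\|_\alpha$. The maximum of
their components along a top eigenvector of $\Sigma_\Delta$ is asymptotic in probability to
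$(2\|\Sigma_\Delta\|_\op\log L)^{1/2}$. Letting $\Delta\to\infty$ gives the lower bound.
\end{proof}

On $[0,\tau^*]$ we have $\psi=Q+J+K$, where $K=K_\Phi$ with $\Phi=\one_{[0,\tau^*]}G_\eps(v)$, and
\[
J(T)=\int_0^{T\wedge\tau^*}e^{(T-s)\cA/\eps^2}P_s[\cL v+\cF(v)]\,ds .
\]

\begin{lemma}\label{lem:psi}
For $p\ge2$ we have $\|J(T)\|_{L^p}\le C\eps^2\fm(T)^{3/2}$ and $\|K(T)\|_{L^p}\le C\eps\,\fm(T)^{1/2}$.
Moreover,
\begin{align*}
\Big\|\sup_{[0,T_0]}\|J\|_\alpha\Big\|_{L^p}&\le C(1+T_0)^{1/p}\eps^2R^3,\\
\Big\|\sup_{[0,T_0]}\|K\|_\alpha\Big\|_{L^p}&\le C(1+T_0)^{1/p}\eps R\sqrt{\log(2+T_0\eps^{-2})}.
\end{align*}
\end{lemma}

\begin{proof}
On $[0,\tau^*]$ we have $\|\cL v+\cF(v)\|_{\alpha-\beta}\le C\Lambda^{3/2}$ and
$\|G_\eps(v)\|_\HS\le C\Lambda^{1/2}$. Since $\eps R\le1$, we also have
$\fm(s)\le(1+(T-s)\eps^{-2})\fm(T)$ for $s\le T$. So the bounds at fixed time follow from
\eqref{semi}, \eqref{K1} and Lemma~\ref{lem:mom}. Summing over unit intervals in that lemma gives
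$\|\sup_{[0,T_0]}\Lambda^*\|_{L^p}\le C(1+T_0)^{1/p}R^2$. With \eqref{semi} and \eqref{K2} this gives
the other two bounds.
\end{proof}

\begin{lemma}\label{lem:ab}
With $\vartheta$ as in Theorem~\ref{thm1}, for $p\ge2$,
\[
\Big\|\sup_{[0,T_0\wedge\tau^*]}|a-b|\Big\|_{L^p}\le Ce^{CT_0}R^\vartheta(\eps R+\eps^2R^3).
\]
\end{lemma}

\begin{proof}
On $[0,\tau^*]$ the process $a$ solves \eqref{amp} with the additional terms $f\,dT+\Gamma\,dW$, where
\[
f=\cL_c\psi+\cF_c(v)-\cF_c(a),\qquad \Gamma=P_c(G_\eps(v)-Ba).
\]
Thus $|f|\le C\Lambda\|\psi\|_\alpha$ and $\|\Gamma\|_\HS\le C(\|\psi\|_\alpha+\eps\Lambda)$. Set $f=0$ and
$\Gamma=0$ after $\tau^*$. Lemmas~\ref{lem:mom} and \ref{lem:psi}, together with $\eps^2\fm\le C$, give
\begin{align*}
\Big\|\int_0^{T_0}|f|\,dT\Big\|_{L^{2p}}
&\le C\int_0^{T_0}\fm\big(Re^{-\rho T/\eps^2}+\eps\fm^{1/2}+\eps^2\fm^{3/2}\big)dT
\le C(1+T_0)(\eps R+\eps^2R^3),\\
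\Big\|\int_0^{T_0}\|\Gamma\|_\HS^2\,dT\Big\|_{L^{p}}
&\le C\int_0^{T_0}\big(R^2e^{-2\rho T/\eps^2}+\eps^2\fm^2\big)dT\le C(1+T_0)\eps^2R^2 .
\end{align*}
By the mean value formula,
$\langle\cF_c(a)-\cF_c(b),a-b\rangle\le\ell(\Lambda+\Lambda_b)|a-b|^2$ for a constant $\ell\ge0$, and
we can take $\ell=0$ under \eqref{mono}. Let $\Xi(T)=\exp\big(\ell\int_0^T(\Lambda^*+\Lambda_b)ds\big)$ and
$w=(a-b)/\Xi$. On $[0,\tau^*]$,
\[
d|w|^2\le\big(C|w|^2+2|w||f|+2\|\Gamma\|_\HS^2\big)dT+2\big\langle w,(B_cw+\Xi^{-1}\Gamma)\,dW\big\rangle .
\]
Take the supremum over an interval of small fixed length, and then the $L^p$-norm. By \eqref{max} and
Young's inequality, the terms containing $\sup|w|$ are absorbed on the left. Iterating over such
intervals gives
\[
\Big\|\sup_{[0,T_0\wedge\tau^*]}|w|\Big\|_{L^{2p}}\le Ce^{CT_0}(\eps R+\eps^2R^3).
\]
Finally, $\|\Xi(T_0)\|_{L^{2p}}\le Ce^{CT_0}R^{\vartheta}$ with $\vartheta=4\ell/c_1$, by
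Lemma~\ref{lem:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
On $\{\tau^*>T_0\}$ we have $u-\eps b-\eps Q=\eps(a-b+J+K)$. As $\cE\le1$, part (a) follows from
\eqref{exit} and Lemmas~\ref{lem:psi} and \ref{lem:ab}.

In (b), the same lemmas show that $a-b$ and $J$ are $O(\eps)$, so only $K$ contributes. Divide
$[0,T_0]$ into $j$ equal intervals with left endpoints $S_i$, and let $b^j=b(S_i)$ on the $i$-th
interval. Write
\[
\one_{[0,\tau^*]}G_\eps(v)=Bb^j+B(b-b^j)+\one_{[0,\tau^*]}BQ+\Phi',
\]
where
\[
\Phi'=\one_{[0,\tau^*]}\big(G_\eps(v)-Bv+B(a-b+J+K)\big)-\one_{(\tau^*,\infty)}Bb .
\]
The preceding lemmas show that $\sup_{[0,T_0]}\|\Phi'\|_\HS\to0$ in $L^8$. So by \eqref{K2}, $\Phi'$
contributes $o(\eps\sqrt{\log(1/\eps)})$ to $K$. By \eqref{max}, the term with $Q$ contributes $O(\eps)$.
By \eqref{K2}, the term $B(b-b^j)$ contributes at most
$C\eps\sqrt{\log(1/\eps)}\,\|\sup_{[0,T_0]}|b-b^j|\|_{L^8}$ in $L^2$. The last norm does not depend on
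$\eps$ and tends to $0$ as $j\to\infty$.

It remains to consider $K_{Bb^j}$. By \eqref{K1}, its values at the finitely many times $S_i$ are
$O(\eps)$ in $L^2$. Restart it at $S_i$, condition on the past, and apply \eqref{K3} with $w=b(S_i)$.
This gives
\[
\frac{\sup_{[0,T_0]}\|K_{Bb^j}\|_\alpha}{\eps\sqrt{\log(1/\eps)}}-2\max_i\|\Sigma(b(S_i))\|_\op^{1/2}
\longrightarrow0\quad\text{in probability.}
\]
Now let $j\to\infty$ and use the continuity of $b$ and $\Sigma$.
\end{proof}

\subsection{Simple kernels and long times}

We now assume the hypotheses of Theorem~\ref{thm2} and choose the sign of $e$ so that $a(0)>0$.
Constants may depend on $R$. We take $\eta_1$ as in the last assertion of Lemma~\ref{lem:stop}, put
$\eps_0=\delta_0/R$, and consider slow times up to $\exp(c_*\eps^{-2})$. On $[0,\tau^*]$ we have
$0<a\le1/\eps$, and we set
\[
x=\log a,\qquad y=\log b,\qquad z=\psi/a .
\]
Then $\|z\|_\alpha\le C$. We abbreviate $\one_s=\one_{\{s<\tau^*\}}$. In equations for processes, the
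symbol $O(\cdot)$ denotes a pathwise bound with a deterministic constant.

\begin{lemma}\label{lem:x}
There are bounded linear functions $\zeta_1,\zeta_2$ of $z$ such that, on $[0,\tau^*]$,
\begin{gather}
dx=\big[\mu-c_0a^2+\zeta_1+O(a^2\|z\|_\alpha+\eps a+\|z\|_\alpha^2)\big]dT
+\langle\sigma+\varsigma,dW\rangle,\label{xeq}\\
|\varsigma|\le C(\|z\|_\alpha+\eps a),\qquad\langle\sigma,\varsigma\rangle=\zeta_2+O(\eps a).\notag
\end{gather}
Let $\zeta_3=\|z\|_\alpha^2$. There are processes $\chi_1,\chi_2,\chi_3$ with $|\chi_i|\le C$ and
\begin{equation}\label{corr}
d\chi_i=\big[-\eps^{-2}\zeta_i+O(1+a^2)\big]dT+\langle O(1),dW\rangle\quad\text{on }[0,\tau^*].
\end{equation}
\end{lemma}

\begin{proof}
Since $v=a(e+z)$, we have
\[
\frac{da}a=\big[\nu+\cL_cz-c_0a^2+O(a^2\|z\|_\alpha)\big]dT+\langle\sigma+\varsigma,dW\rangle,
\qquad\varsigma=B_cz+O(\eps a),
\]
where $B_cz$ is regarded as an element of $U$. It\^o's formula gives \eqref{xeq} with
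$\zeta_2=\langle\sigma,B_cz\rangle$ and $\zeta_1=\cL_cz-\zeta_2$.

The mild solution satisfies \eqref{slow} as an It\^o equation in $\cH^{\alpha-2}$. By the product rule,
\[
dz=(\eps^{-2}\cA z+\tilde f)\,dT+\tilde G\,dW,\qquad
\|\tilde f\|_{\alpha-2}\le C(1+a^2),\quad\|\tilde G\|_\HS\le C .
\]
On the range of $P_s$, the operator $(-\cA)^{-1}$ is bounded from $\cH^{\alpha-2}$ to $\cH^\alpha$. Hence
\[
\chi_i=\zeta_i\big((-\cA)^{-1}z\big)\quad(i=1,2),\qquad
\chi_3=\tfrac12\big\langle(-\cA)^{-1}z,z\big\rangle_\alpha
\]
satisfy \eqref{corr}. For $\chi_3$, apply It\^o's formula after the spectral projection
$\one_{[-k,-\rho]}(\cA)$ and let $k\to\infty$ by dominated convergence.
\end{proof}

Next we construct the test functions. In what follows $t$ denotes a slow time. Let
\[
X_t=\mu t+\langle\sigma,W_t\rangle,\quad I_t=\int_0^te^{2X_s}ds,\quad
\Pi_t=e^{-2X_t},\quad D_t=c_0\Pi_tI_t,\quad q_t(x)=\frac1{\Pi_te^{-2x}+D_t}.
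\]
Then $\hat x_t=\frac12\log q_t(x)$ solves
\[
d\hat x=\big(\mu-\tfrac12c_0e^{2\hat x}\big)dt+\langle\sigma,dW\rangle,\qquad \hat x_0=x.
\]
This is the equation of $\log b$ with $c_0$ replaced by $c_0/2$. For real $x,y$ write $q=q_t(x)$ and
$\bar q=q_t(y)$, and define
\begin{gather*}
H(t,x)=\E\,q,\qquad h=\partial_xH,\qquad \Psi(q,\bar q)=\frac{(q-\bar q)^2}{q+\bar q},\\
V(t,x,y)=\E\,\Psi(q,\bar q),\qquad \cD(t,x,y)=\E\big[\Pi_t(q-\bar q)^2\big].
\end{gather*}

\begin{lemma}\label{lem:V}
The function $V$ is smooth in $(x,y)$ and satisfies
\begin{gather}
\partial_tV=\big(\mu-\tfrac12c_0e^{2x}\big)\partial_xV+\big(\mu-\tfrac12c_0e^{2y}\big)\partial_yV
+\tfrac12|\sigma|^2(\partial_x+\partial_y)^2V,\label{V0}\\
|\partial_x^i\partial_y^jV|\le C_{ij}\,h(t,x)\quad\text{for }i\ge1,\ j\ge0,\label{V1}\\
(e^{2x}\partial_x+e^{2y}\partial_y)V\ge2\cD,\label{V2}\\
e^x\big(|\partial_xV|+|\partial_x(\partial_x+\partial_y)V|\big)\le C\sqrt{\cD\,h(t,x)} .\label{V3}
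\end{gather}
The same holds for $H$ in place of $V$, if $\bar q$ is replaced by $0$ in $\cD$.
\end{lemma}

\begin{proof}
We have $0\le Dq\le1$ and
\begin{equation}\label{dq}
\partial_xq=2\Pi e^{-2x}q^2=2q(1-Dq).
\end{equation}
By induction, $\partial_x^kq$ is $\partial_xq$ times a polynomial in $Dq$. So
$|\partial_x^kq|\le C_k\partial_xq\le2C_kq$. The function $\Psi$ is homogeneous of degree one and smooth on
the closed quadrant without the origin. Its derivatives of order $k$ are therefore bounded by
$C_k(q+\bar q)^{1-k}$. For $i\ge1$ the chain rule gives
$|\partial_x^i\partial_y^j\Psi(q,\bar q)|\le C_{ij}\partial_xq$. Since $q\le e^{2x+2X_t}$, we may differentiate
under the expectation. This proves \eqref{V1}, and \eqref{V0} is the backward Kolmogorov equation.

The derivative of $\Psi$ in its first argument is
\[
\Psi_1=\frac{(q-\bar q)(q+3\bar q)}{(q+\bar q)^2}=1-\frac{4\bar q^2}{(q+\bar q)^2}.
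\]
By \eqref{dq} and symmetry,
\[
(e^{2x}\partial_x+e^{2y}\partial_y)\Psi(q,\bar q)
=2\Pi(q-\bar q)^2\,\frac{q^2+4q\bar q+\bar q^2}{(q+\bar q)^2},
\]
which gives \eqref{V2}. Also
\[
(\partial_x+\partial_y)\Psi_1=\frac{16Dq\bar q^2(\bar q-q)}{(q+\bar q)^3}.
\]
Thus $\Psi_1$ and $(\partial_x+\partial_y)\Psi_1$ are bounded in absolute value by $C|q-\bar q|/q$. Since
$\partial_x\Psi=\Psi_1\partial_xq$, we obtain
\[
e^x\big(|\partial_x\Psi|+|(\partial_x+\partial_y)\partial_x\Psi|\big)
\le C|q-\bar q|\,\frac{e^x\partial_xq}q=C|q-\bar q|\sqrt{2\Pi\,\partial_xq}\,.
\]
The Cauchy--Schwarz inequality gives \eqref{V3}. All computations remain valid for $\bar q=0$, where
$\Psi=q$.
\end{proof}

Put $m(t)=\E[1/D_t]$, so that $H(t,x)\le m(t)$, and $\phi(t)=1+|\sigma|\sqrt t$.

\begin{lemma}\label{lem:h}
The function $m$ is non-increasing, and for $t>0$,
\begin{equation}\label{hb}
m(t)\le C\Big(\frac{\phi(t)}t+|\mu|\Big),\qquad
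0\le h(t,x)\le\frac4{\phi(t)}\sqrt{m(t/2)H(t,x)},\qquad h(t,x)\le C(1+e^{2x}).
\end{equation}
\end{lemma}

\begin{proof}
By time reversal, $D_t$ has the law of $c_0\int_0^te^{-2X_s}ds$, so $m$ is non-increasing. Since
$c_0/D_t=(\log I_t)'$,
\begin{equation}\label{mint}
c_0\int_{t_1}^{t_2}m(t)\,dt=\E\log(I_{t_2}/I_{t_1}).
\end{equation}
Hence $\frac12c_0t\,m(t)\le\E\log(I_t/I_{t/2})\le\log2+4\,\E\sup_{[0,t]}|X|$, which is the first bound.
By \eqref{dq} we have $0\le h\le2H$. The third bound follows, because $H\le Ce^{2x}$ for $t\le1$ and
$H\le m(1)$ for $t\ge1$.

The second bound is a reverse Poincar\'e inequality in the sense of \cite{BGL}. Differentiating the
Markov property $H(t,x)=\E H(t-s,\hat x_s)$ gives
\begin{equation}\label{markov}
h(t,x)=\E\,\frac{h(t-s,\hat x_s)}{1+c_0e^{2x}I_s}\le\E\,h(t-s,\hat x_s).
\end{equation}
The martingale $H(t-s,\hat x_s)$, $s\le t/2$, is bounded by $m(t/2)$. By It\^o's isometry,
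\[
\tfrac12|\sigma|^2t\,h(t,x)^2\le|\sigma|^2\int_0^{t/2}\E\,h(t-s,\hat x_s)^2ds
\le\E H(t/2,\hat x_{t/2})^2\le m(t/2)H(t,x).
\]
Combine this with $h\le2H\le2\sqrt{m(t/2)H}$.
\end{proof}

Fix $0<T\le\exp(c_*\eps^{-2})$, and for $0\le t\le T$ put
\[
j(t)=\big\|h\big(t,x(T-t)\big)\one_{T-t}\big\|_{L^2}.
\]
This measures the effect at time $T$ of a perturbation made $t$ time units earlier. It is bounded, by
\eqref{hb} and Lemma~\ref{lem:mom}.

\begin{lemma}\label{lem:key}
Let $V_s$ be either $V(T-s,x(s),y(s))$ or $H(T-s,x(s))$. For $0\le s_1\le s_2\le T$,
\[
\E[V_{s_2}\one_{s_2}]\le\E[V_{s_1}\one_{s_1}]+C\eps^2\Big(1+\int_{T-s_2}^{T-s_1}j(t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
The proof is the same in both cases. All functions are evaluated at $(T-s,x(s),y(s))$. Let
\[
\Phi_1=\partial_xV,\qquad\Phi_2=\partial_x(\partial_x+\partial_y)V,\qquad\Phi_3=(1+e^{2x})h .
\]
We have $dy=(\mu-c_0b^2)ds+\langle\sigma,dW\rangle$. So the second order terms in It\^o's formula for $V_s$
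are
\[
\tfrac12|\sigma|^2(\partial_x+\partial_y)^2V+\langle\sigma,\varsigma\rangle\Phi_2+\tfrac12|\varsigma|^2\partial_x^2V .
\]
By \eqref{xeq} and Lemma~\ref{lem:V}, the drift of $V_s$ on $[0,\tau^*]$ is at most
\[
-c_0\cD+\zeta_1\Phi_1+\zeta_2\Phi_2+C(\eps+a\|z\|_\alpha)\sqrt{\cD h}+C(\|z\|_\alpha^2+\eps^2a^2)h .
\]
By Young's inequality this is bounded by
\begin{equation}\label{drift}
\zeta_1\Phi_1+\zeta_2\Phi_2+C\zeta_3\Phi_3+C\eps^2(1+a^2)h .
\end{equation}

By \eqref{V1}, each $\Phi_i$ and its first two derivatives in $(x,y)$ are $O((1+a^2)h)$. Differentiating
\eqref{V0} shows that $\partial_t\Phi_i=O((1+a^2+b^2)^2h)$, because every term contains an $x$-derivative of
$V$ or $H$. The processes $x,y$ have drifts $O(1+a^2+b^2)$ and bounded diffusion coefficients. Hence
\eqref{corr} and the product rule give
\[
\zeta_i\Phi_i\,ds=-\eps^2d(\chi_i\Phi_i)+\eps^2O\big((1+a^2+b^2)^2h\big)ds+dM_i
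\]
with stochastic integrals $M_i$. All stochastic integrals in this proof, stopped at $\tau^*$, are
martingales, by \eqref{hb}, the bound $a\le1/\eps$ and the moments of $b$.

Insert this in \eqref{drift} and integrate from $s_1\wedge\tau^*$ to $s_2\wedge\tau^*$. For the boundary
terms we have $|\chi_i\Phi_i|\le C(1+a^4)$, and by Lemma~\ref{lem:mom} and \eqref{exit},
\[
\E\,a(s\wedge\tau^*)^4\le C+\eps^{-4}\PP(\tau^*\le T)\le C .
\]
For the integrals, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom} give
$\E[(1+a^2+b^2)^2h\one_s]\le Cj(T-s)$. Finally, $V\ge0$ implies
$V_{s_2}\one_{s_2}-V_{s_1}\one_{s_1}\le V_{s_2\wedge\tau^*}-V_{s_1\wedge\tau^*}$.
\end{proof}

It remains to bound the integral of $j$ independently of $T$, $\mu$ and $\eps$. We split it at the time
\[
T_*=\bar\mu^{-1}+|\sigma|^2\bar\mu^{-2},\qquad\text{where }\bar\mu=|\mu|+\eps^2 .
\]
With $k=|\sigma|^2/\bar\mu$ we have $\bar\mu T_*=1+k$ and $\phi(T_*)=1+\sqrt{k+k^2}$. As $\phi(t)/t$
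decreases, it follows that
\begin{equation}\label{Tstar}
1\le\bar\mu T_*\le\phi(T_*)\le2\bar\mu T_*,\qquad
\eps^2+m(t/2)\le C\phi(t)/t\quad\text{for }t\le T_* .
\end{equation}

\begin{lemma}\label{lem:near}
Let $S=T\wedge T_*$. Then $\int_0^Sj(t)\,dt\le C$ and $\E[a(T)^2\one_T]\le C\phi(S)/S$.
\end{lemma}

\begin{proof}
Let $\mathcal I=\int_0^Sj(t)\,dt<\infty$ and $M=\sup_{t\le S}\E[H(t,x(T-t))\one_{T-t}]$.
Lemma~\ref{lem:key} for $H$ with $s_1=T-S$, and \eqref{Tstar}, give
\[
M\le m(S)+C\eps^2(1+\mathcal I)\le C(1+\mathcal I)\,\phi(S)/S .
\]
By \eqref{hb} and \eqref{Tstar}, $j(t)\le C\sqrt{M/(t\phi(t))}$ for $t\le S$. Since
$\phi(t)\ge\phi(S)\sqrt{t/S}$, integration gives
\[
\mathcal I\le C\sqrt{MS/\phi(S)}\le C\sqrt{1+\mathcal I}\,.
\]
Hence $\mathcal I\le C$, and $\E[a(T)^2\one_T]\le M\le C\phi(S)/S$.
\end{proof}

\begin{lemma}\label{lem:far}
There is a constant $K_0\ge1$ such that $\int_{T_*}^Tj(t)\,dt\le C$ whenever $T>T_*$ and
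$|\mu|\ge K_0\eps^2$.
\end{lemma}

\begin{proof}
Here $|\mu|\le\bar\mu\le2|\mu|$. By \eqref{hb},
\begin{equation}\label{hsup}
\sup_xh(t,x)\le4m(t/2)/\phi(t).
\end{equation}

\emph{The case $\mu<0$.} We have $I_\infty\le|\mu|^{-1}\exp\big(2\sup_t(X_t-\mu t/2)\big)$, and this
supremum has mean $|\sigma|^2/|\mu|$. Jensen's inequality gives
\begin{equation}\label{jensen}
\log I_t\ge\log t+\frac2t\int_0^tX_s\,ds,
\end{equation}
so $\E\log I_t\ge\log t+\mu t$. By \eqref{hsup}, \eqref{mint} and \eqref{Tstar},
\[
\int_{T_*}^Tj(t)\,dt\le\frac C{\phi(T_*)}\E\log\frac{I_\infty}{I_{T_*/2}}
\le\frac C{\phi(T_*)}\Big(\frac{2|\sigma|^2}{|\mu|}+\log\frac2{|\mu|T_*}+\frac{|\mu|T_*}2\Big)\le C .
\]

\emph{The case $\mu>0$.} Let $\theta=\theta_0/(\bar\mu T_*)$ with a small constant $\theta_0\le\frac12$.
Then
\begin{equation}\label{theta}
\theta\le\theta_0,\qquad\theta|\sigma|^2\le2\theta_0\mu,\qquad
\theta\mu\ge\frac{\theta_0}{2T_*},\qquad\theta\phi(T_*)\le1 .
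\end{equation}
We first show that
\begin{equation}\label{neg}
\E[a(s)^{-2\theta}\one_s]\le CT_*^\theta\qquad\text{for }s\le T .
\end{equation}
Let $\tilde x=x+\eps^2\chi_1-C_1\eps^2\chi_3$ with a large constant $C_1$. By Lemma~\ref{lem:x} we have
$|\tilde x-x|\le C$, and the drift of $\tilde x$ is at least $\mu+\|z\|_\alpha^2-C(\eps^2+a^2)$. Its squared
diffusion coefficient is at most $C(|\sigma|^2+\|z\|_\alpha^2+\eps^2+a^2)$. If $\theta_0$ is small and $K_0$ is
large, the drift of $e^{-2\theta\tilde x}$ is therefore at most
\[
-\theta\mu\,e^{-2\theta\tilde x}+C\theta a^{2-2\theta}.
\]
Apply It\^o's formula to $e^{\theta\mu s-2\theta\tilde x(s)}$. By localization, Fatou's lemma and Jensen's
inequality,
\[
\E[a(s)^{-2\theta}\one_s]\le C+C\theta\int_0^se^{-\theta\mu(s-s')}\big(\E[a(s')^2\one_{s'}]\big)^{1-\theta}ds' .
\]
Now use Lemma~\ref{lem:near} with $s'$ in place of $T$. For $s'\le T_*$ it bounds the inner expectation by
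$C/s'+C\phi(T_*)/\sqrt{s'T_*}$. This part of the integral is thus at most
$CT_*^\theta(\theta^{-1}+\phi(T_*))$. The part with $s'>T_*$ is at most
$C(\theta\mu)^{-1}\phi(T_*)T_*^{\theta-1}$. With \eqref{theta} and $T_*\ge c$ we obtain \eqref{neg}.

Let $t\ge T_*$. By \eqref{hsup} and \eqref{Tstar}, $\sup_xh(t/2,x)\le4m(T_*/4)/\phi(T_*/2)\le C/T_*$. Use the
identity in \eqref{markov} with $s=t/2$, and the inequality $(1+\lambda)^{-1}\le\lambda^{-\theta/2}$. This gives
\[
h(t,x)\le CT_*^{-1}e^{-\theta x}\,\E\,I_{t/2}^{-\theta/2}.
\]
The average of $X$ over $[0,t/2]$ is Gaussian with mean $\mu t/4$ and variance $|\sigma|^2t/6$. By
\eqref{jensen} and \eqref{theta},
\[
\E\,I_{t/2}^{-\theta/2}\le(t/2)^{-\theta/2}\exp\Big(-\frac{\theta\mu t}4+\frac{\theta^2|\sigma|^2t}{12}\Big)
\le CT_*^{-\theta/2}e^{-ct/T_*}.
\]
Together with \eqref{neg} this gives $j(t)\le CT_*^{-1}e^{-ct/T_*}$, and the lemma follows.
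\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) Let $0<T\le\exp(c_*\eps^{-2})$. By \eqref{exit} and Lemma~\ref{lem:psi},
\[
\E\,\cE(\eps^{-2}T)^2\le C\eps^4+C\eps^2\,\E[(a(T)-b(T))^2\one_T].
\]
Since $x(0)=y(0)$, we have $V(T,x(0),y(0))=0$. Moreover $V(0,x,y)=\Psi(a^2,b^2)\ge(a-b)^2$. So
Lemma~\ref{lem:key} gives
\[
\E[(a(T)-b(T))^2\one_T]\le C\eps^2\Big(1+\int_0^Tj(t)\,dt\Big).
\]
If $T\le T_*$ or $|\mu|\ge K_0\eps^2$, the right side is at most $C\eps^2$, by Lemmas~\ref{lem:near} and
\ref{lem:far}. In the remaining case both amplitudes are small. Indeed,
$b(T)^{-2}=\Pi_Tb(0)^{-2}+2D_T$, so Lemma~\ref{lem:near} and \eqref{Tstar} give
\[
\E[a(T)^2\one_T]+\E\,b(T)^2\le C\phi(T_*)/T_*+m(T_*)\le C\bar\mu\le C\eps^2 .
\]

(b) We may assume that $\kappa<1$ and that $\eps$ is small. On $[0,\tau^*]$ define $\Theta$ by
\[
x(T)=x(0)+X_T-c_0\int_0^Ta^2\,ds+\Theta_T,
\]
and keep $\Theta$ constant after $\tau^*$. By \eqref{xeq}, its drift and diffusion coefficients are
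$O((1+a^2)(\|z\|_\alpha+\eps))$. By \eqref{corr} for $i=3$ and Lemma~\ref{lem:mom}, the integral of
$\|z\|_\alpha^2\one_s$ over any unit interval is at most $C\eps^2$ in every $L^{p'}$. So the oscillation of
$\Theta$ over a unit interval is at most $C\eps$ in every $L^{p'}$.

Let $\kappa'=\kappa/5$. We take union bounds over unit intervals, using \eqref{exit},
Lemmas~\ref{lem:mom} and \ref{lem:psi} with large exponents, and the exponential tail of the supremum of a
Brownian motion with negative drift. Outside an event of probability $C'\eps^p$ we then have
$\tau^*>\eps^{-k}$ and, for all $0\le s\le T\le\eps^{-k}$,
\begin{gather*}
b(T)\le\eps^{-\kappa'},\qquad\|J(T)+K(T)\|_\alpha\le\eps^{1-\kappa'},\qquad
|\Theta_T-\Theta_s|\le\eps^{1-\kappa'}(1+T-s),\\
|X_T-X_s-\mu(T-s)|\le\tfrac12|\mu|(T-s)+\eps^{-\kappa'} .
\end{gather*}
Let $\pi$ be the sum of the measure $2c_0\,ds$ and a point mass $a(0)^{-2}$ at $0$. Then
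\[
a(T)^{-2}=\int_{[0,T]}e^{-2(X_T-X_s)-2(\Theta_T-\Theta_s)}\pi(ds),\qquad
b(T)^{-2}=\int_{[0,T]}e^{-2(X_T-X_s)}\pi(ds).
\]
For $T-s\le\eps^{-2\kappa'}$ the two integrands differ by a factor $1+O(\eps^{1-3\kappa'})$. If $\mu>0$, the
remaining $s$ contribute at most $C'\exp(-\mu\eps^{-2\kappa'}/2)$ to each integral, whereas
$b(T)^{-2}\ge\eps^{2\kappa'}$. Thus $a/b=1+O(\eps^{1-3\kappa'})$ and $|a-b|\le C'\eps^{1-4\kappa'}$. If $\mu<0$,
the same conclusion holds for $T\le\eps^{-2\kappa'}$. For larger $T$, both $a(T)$ and $b(T)$ are at most
$Re^{X_T+|\Theta_T|}\le Re^{\mu T/4}\le\eps$. In all cases $\cE\le C'\eps^{2-4\kappa'}\le\eps^{2-\kappa}$.
\end{proof}

\section{Examples}

\subsection{The Ginzburg--Landau/Allen--Cahn equation}

As in \cite{FB}, consider on $[0,\pi]$, with Dirichlet boundary conditions,
\[
du=\big[(\partial_x^2+1)u+\nu\eps^2u-u^3\big]dt+\eps\sum_kg_k\,u\,dW_k(t),\qquad\sum_k\|g_k\|_{H^1}^2<\infty,
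\]
where the $W_k$ are independent Brownian motions. Assumptions 1--5 and \eqref{mono} hold with
$\cH=L^2(0,\pi)$, $\alpha=1$ and $\beta=0$. Let $e_i=\sqrt{2/\pi}\sin(ix)$. The kernel is spanned by $e=e_1$,
and in \eqref{landau} we have $c_0=3/(2\pi)$ and $\sigma_k=\int_0^\pi g_ke^2dx$. Moreover
$\Sigma(be)=b^2\Sigma(e)$. In the orthonormal basis $(e_i/i)$ of $\cH^1$, the non-zero entries of $\Sigma(e)$
are among
\[
\Sigma(e)_{ij}=\frac{ij}{i^2+j^2-2}\sum_k\langle g_ke,e_i\rangle\langle g_ke,e_j\rangle,\qquad i,j\ge2 .
\]
This operator vanishes only if every $g_k$ is constant. In all other cases, if $a(0)\neq0$, the error in
Theorem~\ref{thm1} has exactly the order $\eps^2\sqrt{\log(1/\eps)}$.

For example, take a single function $g=1+2\cos x$. Then $ge=e_1+e_2$, so $\sigma=1$ and
$\|\Sigma(e)\|_\op=2/3$. The maximal error on $[0,T_0\eps^{-2}]$ is asymptotic in probability to
\[
\sqrt{8/3}\;\sup_{T\le T_0}|b(T)|\;\eps^2\sqrt{\log(1/\eps)} .
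\]
Theorem~\ref{thm2}(a) holds uniformly for $\nu$ in bounded sets, including the bifurcation point
$\nu=\frac12$.

\subsection{Limits of the approximation}

The following examples have $\cH=\mathbb R^2$ and $U=\mathbb R$. They become infinite-dimensional if one adds
decoupled stable modes.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Take $\cA=0$, $\cL=\operatorname{diag}(1,2)$, $\cF(u)=-|u|^2u$, $G(u)=(0,u_1^2)$ and $v(0)=(1,0)$. Then
$B=0$ and $b\equiv(1,0)$. Since $a_1'=a_1(1-|a|^2)$, we have $0<a_1\le1$. The ratio $\xi=a_2/a_1$ satisfies
$d\xi=\xi\,dT+\eps a_1\,dW$, so
\[
\xi(T)=\eps e^T\int_0^Te^{-s}a_1(s)\,dW_s .
\]
By Theorem~\ref{thm1}, $a_1(s)\to1$ in probability for each $s$. For $T=2\log(1/\eps)$, It\^o's isometry and
dominated convergence show that the integral converges in law to a centered Gaussian variable of variance
$\frac12$. Hence $|\xi(T)|\to\infty$ in probability. If $|\xi|\ge1$, then $|a-b|\ge1/\sqrt2$.

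(b) In the original time, take
\[
du_1=(2\eps^2u_1-u_1^3)\,dt+\eps u_1\,dW,\qquad du_2=(-u_2+u_1^3+u_2^3)\,dt,\qquad u(0)=(\eps,0).
\]
Here $u_1=\eps b$, $\mu=\frac32$ and $u_2\ge0$. While $u_1\ge2$ we have $u_2'\ge7+u_2^3/2$, and
$\int_0^\infty(7+\lambda^3/2)^{-1}d\lambda<1$. So $u$ blows up if $b\ge2/\eps$ throughout a slow time interval of
length $\eps^2$.

For an integer $i\ge0$ put $X^i_s=X_{i+s}-X_i$. Then
\[
b(i+T)^{-2}=b(i)^{-2}e^{-2X^i_T}+2\int_0^Te^{-2(X^i_T-X^i_s)}ds .
\]
Let $f(s)=k\log\frac{1+\eps^2}{1+\eps^2-s}$ and $E_i=\{\sup_{[0,1]}|X^i-f|\le1\}$. If $b(i)\ge\eps$ and $E_i$
occurs, then for $T\in[1-\eps^2,1]$,
\[
b(i+T)^{-2}\le e^2\eps^{-2}(2\eps^2)^{2k}+\frac{4e^4\eps^2}{2k-1}\le\frac{\eps^2}4,
\]
provided that $k$ is a large constant and $\eps$ is small. In this case $u$ blows up by the slow time $i+1$.

The event $E_i$ is independent of the past at time $i$. By the Cameron--Martin formula and the symmetry of the
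unit ball,
\[
\PP(E_i)\ge c\exp\Big(-\frac12\int_0^1(f'-\mu)^2ds\Big)\ge e^{-C_2/\eps^2}.
\]
Since $\E e^{-2X_T}=e^{-T}$, we have $\E\,b(i)^{-2}\le2$ and so $\PP(b(i)<\eps)\le2\eps^2$. Let
$L=\lceil e^{2C_2/\eps^2}\rceil$. By Markov's inequality, with probability at least $1-4\eps^2$ there are at
least $L$ integers $i<2L$ with $b(i)\ge\eps$. The probability that $E_i$ fails at the first $L$ such integers is
at most $(1-e^{-C_2/\eps^2})^L$, which tends to $0$.

(c) Take
\[
\cA=\begin{pmatrix}0&0\\0&-1\end{pmatrix},\qquad\cL=\begin{pmatrix}1/2&1\\1&1/2\end{pmatrix},\qquad
\cF(u)=-|u|^2u,\qquad G(u)=u .
\]
Then $\nu=\frac12$, $\sigma=1$ and $\mu=0$. The top eigenvalue of $\cA+\eps^2\cL$ is
$\eps^2(\frac12+\mu_\eps)$ with $\mu_\eps\sim\eps^2$, and it has a unit eigenvector $e_\eps\to(1,0)$. Let
$\alpha=0$ and $v(0)=e_\eps$. Then $v=\tilde b\,e_\eps$, where $\tilde b(0)=1$ and $\tilde b$ solves
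\eqref{landau} with $\nu$ replaced by $\frac12+\mu_\eps$. By time reversal, $\tilde b(T)^{-2}$ has the law of
\[
e^{-2\tilde X_T}+2\int_0^Te^{-2\tilde X_s}ds,\qquad\tilde X_s=\mu_\eps s+W_s .
\]
By Dufresne's identity \cite{Du}, $\big(2\int_0^\infty e^{-2\tilde X_s}ds\big)^{-1}$ has the Gamma distribution
with shape $\mu_\eps$ and scale $1$. It therefore exceeds $1$ with probability at least $c\eps^2$. For
$T=\eps^{-6}$ we have $\PP(\tilde X_T<0)\le e^{-c/\eps^2}$, and hence
$\PP(\tilde b(T)^2\ge\frac12)\ge c\eps^2$. On the other hand, $\E\,b(T)^2\le m(T)\le C\eps^3$ by \eqref{hb},
so $\PP(b(T)>\frac1{10})\le C\eps^3$. As $Q(T)$ is exponentially small, $\cE(\eps^{-8})\ge\eps/2$ with
probability at least $c\eps^2$.
\end{proof}

\end{document}
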